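\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\newtheorem*{condC}{Condition $(\cC_{p,q})$}
\newtheorem*{condCd}{Condition $(\widetilde\cC_{p_d})$}
\newtheorem*{hypR}{Regularity hypothesis $(\cR_p)$}
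\newtheorem*{hypRd}{Regularity hypothesis $(\widetilde\cR_{p_d})$}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title{A short proof of the endpoint bounds for spherical maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $d\ge2$ and let $\sigma$ be the normalized surface measure on $S^{d-1}$. To a set of radii $E\subset(0,\infty)$ one associates the means and the maximal function
\[
\cA_tf(x)=\int f(x-ty)\,d\sigma(y),\qquad \cM_Ef(x)=\sup_{t\in E}|\cA_tf(x)|.
\]
When all radii are allowed, $\cM_E$ is bounded on $L^p(\R^d)$ exactly for $p>p_d:=d/(d-1)$, by theorems of Stein \cite{St76} for $d\ge3$ and Bourgain \cite{Bo86} for $d=2$. For smaller sets the answer depends on the pieces $E^k=E\cap[2^k,2^{k+1})$. Let $N(F,\delta)$ be the least number of intervals of length $\delta$ that cover $F$, and put
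\[
\gamma=(d-1)(p-1),\qquad e_{k,n}=2^{-n\gamma}N(E^k,2^{k-n})\qquad(k\in\Z,\ n\ge0).
\tag{1.1}
\]
Thus $p<p_d$ means $\gamma<1$. Seeger, Wainger and Wright \cite{SWW95} showed that the critical exponent of $\cM_E$ is the infimum of those $p>1$ for which the $e_{k,n}$ are bounded. In \cite{SWW97} they solved the endpoint problem for radial functions. For $1<p<p_d$ and $p\le q\le\infty$, the operator maps radial $L^p$ functions boundedly into the Lorentz space $L^{p,q}$ precisely under the following condition.

\begin{condC}
$\displaystyle \sup_{l\in\Z}\big\|\{e_{l+n,n}\}_{n\ge0}\big\|_{\ell^{q/p}}<\infty$.
\end{condC}

Seeger, Tao and Wright \cite{STW} extended the cases $q=p$ and $q=\infty$ to general functions, under a regularity hypothesis on $E$, and proved two related theorems for $p=p_d$. We know of no other proof, even for convex sequences; see the survey \cite[\S3]{RS} and the recent paper \cite{FLLRS}. Here we give a short proof of all four theorems. It also covers the intermediate values of $q$, and it removes a $\log\log$ factor from the fourth theorem, which becomes a characterization. For the model examples of \cite{STW} the outcome is as follows.

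\begin{theorem}
(i) Let $\alpha>0$ and $E=\{2^k(1+i^{-\alpha}):k\in\Z,\ i\ge1\}$. The weak type $(p,p)$ inequality for $\cM_E$ holds exactly when $p\ge1+[(d-1)(\alpha+1)]^{-1}$.

(ii) Let $d\ge3$, $\beta>0$ and $E=\{2^k(1+\log^{-\beta}(2+i)):k\in\Z,\ i\ge1\}$. The weak type $(p,p)$ inequality fails for $p<p_d$. For $p=p_d$ it holds exactly when $\beta\ge1/(d-1)$.
\end{theorem}

\begin{remark}
The case $\beta=1/(d-1)$ was left open in \cite{STW}; the other cases are found there. That paper states the second example without a restriction on $d$, but deduces it from its Theorem IV, which requires $d\ge3$.
\end{remark}

We now recall the regularity hypothesis. It asks that $E$ be covered by roughly arithmetic progressions whose endpoints form a thin set.

\begin{hypR}
Each $E^k$ is covered by a family $\cJ^k=\bigcup_{\mu\ge1}\cJ^k_\mu$ of nonempty finite subsets of $[2^k,2^{k+1}]$ for which the following hold, with $C$ independent of $k$ and $\mu$.
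\begin{itemize}
\item[(a)] If $J\in\cJ^k_\mu$, the gaps between consecutive points of $J$ lie between $C^{-1}2^{k-\mu}$ and $C2^{k-\mu}$.
\item[(b)] Let $\cD^k=\bigcup_{J\in\cJ^k}\{\min J,\max J\}$. There are $\omega_j>0$ with $\sum_{j\ge0}\omega_j^{-p'}\le1$ and
\[
\sup_{l\in\Z}\sum_{j\ge0}\omega_j^p\,2^{-j\gamma}N(\cD^{l+j},2^l)<\infty .
\]
\item[(c)] The numbers $\nu_{k,\mu}=\sum_{J\in\cJ^k_\mu}\card J$ satisfy $\nu_{k,\mu}\le CN(E^k,2^{k-\mu})$.
\end{itemize}
\end{hypR}

The main results are numbered as in \cite{STW}.

\begin{thmI}
Let $1<p<p_d$ and let $E$ satisfy $(\cR_p)$. Condition $(\cC_{p,p})$ is necessary and sufficient for the $L^p$ boundedness of $\cM_E$.
\end{thmI}

\begin{thmII}
Let $1<p<p_d$, $p<q\le\infty$, and let $E$ satisfy $(\cR_p)$. Condition $(\cC_{p,q})$ is necessary and sufficient for $\cM_E$ to be bounded from $L^p$ to $L^{p,q}$. In particular $(\cC_{p,\infty})$ characterizes the weak type $(p,p)$ inequality.
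\end{thmII}

\begin{remarks}
(1) We have stated the hypothesis in the form in which it is used in \cite{STW}. Equal spacing is defined there through nearest neighbours, but formula (2.5) of that paper requires it for consecutive points, as in (a). (The literal reading would admit a dense subset of the Cantor set, a case which the authors describe as not covered.) Likewise the supremum in (b) runs over all integers, as in their Proposition 4.2. We take $N(\emptyset,\delta)=0$; their convention $N(\emptyset,\delta)=1$ gives the same theorems.

(2) We do not remove the regularity hypothesis. Whether this is possible is an open problem \cite[\S3]{RS}.
\end{remarks}

At the limiting exponent $p=p_d$ we have $\gamma=1$, and both the hypothesis and the condition change.

\begin{hypRd}
Parts (a) and (b) hold with $p=p_d$, and for all $k\in\Z$, $n\ge1$,
\[
\sum_{\mu\ge n}2^{-\mu}\nu_{k,\mu}\le C2^{-n}N(E^k,2^{k-n}).
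\tag{1.2}
\]
\end{hypRd}

\begin{condCd}
For all integers $k_0$ and $L\ge1$ one has the Carleson estimate
\[
\sum_{k=k_0+1}^{k_0+L}\ \sum_{n=1}^L n^{1/(d-1)}2^{-n}N(E^k,2^{k-n})\le CL .
\]
\end{condCd}

\begin{thmIII}
Let $d\ge2$ and let $E$ satisfy $(\widetilde\cR_{p_d})$. Condition $(\widetilde\cC_{p_d})$ is necessary and sufficient for the $L^{p_d}$ boundedness of $\cM_E$.
\end{thmIII}

\begin{thmIV}
Let $d\ge3$ and let $E$ satisfy $(\widetilde\cR_{p_d})$. The condition
\[
N(E^k,2^{k-n})\le C2^nn^{-1/(d-1)}\qquad(k\in\Z,\ n\ge1)
\tag{1.3}
\]
is necessary and sufficient for $\cM_E$ to be of weak type $(p_d,p_d)$.
\end{thmIV}

In \cite{STW} the sufficiency in Theorem IV is proved with an extra factor $(\log n)^{-1}$ on the right of (1.3), and the authors ask whether it is needed.

The proof in \cite{STW} builds $L^2$ atoms from a maximal square function, splits the operator into several families, and estimates these separately in $L^p$ and in $L^{p,\infty}$. The weak type bounds need a stopping time and exceptional sets, in the manner of Christ \cite{Ch}. Two changes remove most of this work.

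First, we use \emph{bounded} atoms, taken from the ordinary Calder\'on--Zygmund decomposition. Since the means are positive operators, the atoms that are larger than the sphere are absorbed pointwise by the Hardy--Littlewood maximal function. Second, we put a weight on each dyadic interval of radii. Chebyshev's inequality in $L^1$ and $L^2$ then gives one estimate, valid for every $E$, which contains both the strong and the weak type bounds (Proposition 3.2). The four theorems follow by choosing the weights and counting intervals. The only results they take as known are Plancherel's theorem, the Hardy--Littlewood maximal theorem and the decay of $\widehat\sigma$.

Several ingredients are borrowed. From \cite{STW} we keep the plan of testing atoms in $L^1$ and $L^2$ (Lemma 2.1 is a variant of the estimates in \S2 of that paper), the idea of counting endpoints and interior points of the progressions separately, and the use of Carleson's inequality. Decomposing a function at all heights is the classical way to produce atoms \cite{Co,He}. Cutting at a height that depends on the scale is Marcinkiewicz's device. It is related to Bourgain's restricted weak type argument \cite{Bo85}, and Lai and Liu \cite{LL} have recently used it for discrete spherical means. The necessary conditions come from radial examples of the kind used in \cite{St76,SWW97}.

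\medskip
\noindent\emph{Structure of the paper:} \S2 contains two estimates for a single interval of radii, and \S3 the atomic decomposition and the main inequality. The upper bounds are proved in \S4 for Theorems I and II, in \S5 for Theorem III, and in \S6 for Theorem IV. In \S7 we prove the necessary conditions and Theorem 1.1.

\section{Estimates for one interval of radii}

Implicit constants may depend on $d,p,q$ and on the constants in the hypotheses. We write $M$ for the uncentered Hardy--Littlewood maximal operator over cubes. Dyadic cubes and intervals are half-open, and a dyadic cube $Q$ has sidelength $2^{s(Q)}$.

Fix a smooth $\phi$, supported in the unit ball, with $\widehat\phi(\xi)=1+O(|\xi|^d)$. Put $\phi_l=2^{-ld}\phi(2^{-l}\cdot)$ and $\psi_l=\phi_l-\phi_{l+1}$.

\begin{definition}
For $k\in\Z$ and $j\ge1$, let $\cI_{k,j}$ be the set of dyadic intervals of length $2^{k-j}$ that meet $E^k$, and let $\cI=\bigcup_{k,j}\cI_{k,j}$. For $I\in\cI_{k,j}$ put $k(I)=k$, $j(I)=j$, $l(I)=k-j$, and
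\[
U_Ig(x)=\sup_{t\in I}|\cA_t(\psi_{l(I)}*g)(x)|.
\]
\end{definition}

\begin{lemma}
Let $I\in\cI_{k,j}$ and $l=k-j$.

(i) With $\eta(\rho)=\min(\rho,\rho^{-1})$,
\[
\|U_Ig\|_2^2\lesssim2^{-j(d-1)}\int\eta(2^l|\xi|)^2|\widehat g(\xi)|^2\,d\xi\lesssim2^{-j(d-1)}\|g\|_2^2 .
\]

(ii) Let $b$ be supported in a cube $Q$ of sidelength $2^s\le2^k$, with $|b|\le1$ and $\int b=0$. Then
\[
\|U_Ib\|_1\lesssim2^{-|l-s|/2}|Q|.
\]
\end{lemma}

\begin{proof}
(i) We use the bound $|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\lesssim|\xi|^{-(d-1)/2}$ \cite[Ch.~VIII]{St93}. For $t\in I$ and $\rho=2^l|\xi|$ it gives
\[
\big(|\widehat\sigma(t\xi)|+2^l|\partial_t\widehat\sigma(t\xi)|\big)|\widehat{\psi_l}(\xi)|
\lesssim(2^j\rho)^{-\frac{d-1}2}(1+\rho)\min(\rho^d,\rho^{-2})\lesssim2^{-j\frac{d-1}2}\eta(\rho).
\]
Let $t_0$ be the left endpoint of $I$. Then $U_Ig\le|\cA_{t_0}(\psi_l*g)|+\int_I|\partial_t\cA_t(\psi_l*g)|\,dt$, and (i) follows from Minkowski's inequality and Plancherel's theorem.

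(ii) Let $m=\max(l,s)\le k$ and let $y_Q$ be the center of $Q$. The function $\psi_l*b$ is supported in a ball of radius $C2^m$ about $y_Q$. Hence $U_Ib$ is supported where $\big||x-y_Q|-t_0\big|\lesssim2^m$, a set of measure $O(2^{m+k(d-1)})$.

If $s\ge l$, the Cauchy--Schwarz inequality and (i) give
\[
\|U_Ib\|_1\lesssim\big(2^{s+k(d-1)}2^{-j(d-1)}|Q|\big)^{1/2}=2^{-(s-l)(d-1)/2}|Q|.
\]
If $s<l$, the cancellation of $b$ gives $|\psi_l*b|\lesssim2^{s-l}2^{-ld}|Q|$. A ball of radius $C2^l$ contains a fraction $O(2^{-j(d-1)})$ of any sphere of radius $t\in I$. Therefore
\[
\|U_Ib\|_1\lesssim2^{l+k(d-1)}2^{-j(d-1)}2^{s-l}2^{-ld}|Q|=2^{s-l}|Q|.\qedhere
\]
\end{proof}

\section{Bounded atoms and the main inequality}

Under either regularity hypothesis $E$ is countable. For a finite set of radii the maximal operator is continuous on $L^p$. By density and monotone convergence it is therefore enough to prove the upper bounds for \emph{step functions}, that is, finite linear combinations of characteristic functions of dyadic cubes.

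\begin{lemma}
Let $f$ be a step function and $1<p<\infty$. There are a set $\cQ$ of dyadic cubes, numbers $c_Q>0$ and functions $b_Q$ supported in $Q$, for $Q\in\cQ$, such that
\[
\int b_Q=0,\qquad|b_Q|\lesssim c_Q,\qquad\sum_Qc_Q^p|Q|\lesssim\|f\|_p^p ,
\tag{3.1}
\]
and such that, with $F_s=\sum_{s(Q)=s}b_Q$, we have for all $t\in E$
\[
|\cA_tf|\le CMf+\sum_{I\ni t}\ \sum_{s\le k(I)}U_IF_s .
\tag{3.2}
\]
\end{lemma}

\begin{proof}
For $n\in\Z$ let $\cQ_n$ consist of the maximal dyadic cubes on which the average of $|f|$ exceeds $2^{nd}$. By maximality this average is at most $2^{(n+1)d}$, so no cube belongs to two of these families. Let $g_n$ equal the average of $f$ on each cube of $\cQ_n$, and equal $f$ elsewhere. Then $|g_n|\le2^{(n+1)d}$, and $g_n=f$ for large $n$. Put $\cQ=\bigcup_n\cQ_n$ and
\[
c_Q=2^{nd},\qquad b_Q=(g_{n+1}-g_n)\chi_Q\qquad(Q\in\cQ_n).
\]
Each cube of $\cQ_{n+1}$ lies in a cube of $\cQ_n$. Hence $\int b_Q=0$ and $f=\sum_n(g_{n+1}-g_n)=\sum_Qb_Q$. Clearly $|b_Q|\lesssim c_Q$, and
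\[
\sum_Qc_Q^p|Q|\le\sum_n2^{ndp}\meas\{Mf>2^{nd}\}\lesssim\|f\|_p^p .
\]

Now let $t\in E^k$, and write $f=h+v$ with $h=\sum_{s>k}F_s$ and $v=\sum_{s\le k}F_s$. Suppose $|x-y|\le2^{k+2}$. If $y\in Q\in\cQ$ and $s(Q)>k$, then $x$ lies in the fivefold dilate of $Q$, so $c_Q\lesssim Mf(x)$. The numbers $c_Q$ for the cubes containing $y$ are distinct powers of $2^d$. Consequently
\[
|h(y)|\lesssim Mf(x)\qquad\text{whenever }|x-y|\le2^{k+2}.
\tag{3.3}
\]
The cubes of $\cQ$ meet the support of $f$ and their sidelengths are bounded below, so $v$ is a step function. Thus
\[
f=h-\phi_k*h+\phi_k*f+\sum_{l<k}\psi_l*v ,
\]
where the series converges boundedly off finitely many hyperplanes. Hyperplanes are null sets for spherical measures, so we may apply $\cA_t$ term by term. The first two terms contribute $O(Mf)$ by (3.3). So does the third, since its kernel is $O(2^{-kd})$ and is supported in a ball of radius $2^{k+2}$. For each $l<k$ there is exactly one $I\in\cI$ of length $2^l$ containing $t$, and (3.2) follows.
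\end{proof}

\begin{definition}
A family of positive weights $\{\theta_I\}_{I\in\cI}$ is \emph{$K$-admissible} if $\sum_{I\ni t}\theta_I\le K$ for every $t\in E$. For such a family and $\tau>0$ put
\[
z_I=2^{-j(I)(d-1)}\theta_I^{-1},\qquad Z_l(\tau)=\tau^{p-1}\card\{I\in\cI:\ l(I)=l,\ z_I>\tau\}.
\]
\end{definition}

Let $\|\cdot\|_{(r)}$ be the norm of $L^r((0,\infty),d\tau/\tau)$. Up to a constant factor, $\|g\|_{L^{p,q}}^p$ is the $\|\cdot\|_{(q/p)}$ norm of $\lambda\mapsto\lambda^p\meas\{|g|>\lambda\}$. We also note that
\[
\big\|\tau^{p-1}\chi_{(0,z)}(\tau)\big\|_{(r)}\approx z^{p-1}\qquad(1\le r\le\infty).
\tag{3.4}
\]
The next proposition contains all the analysis. It assumes no regularity of $E$.

\begin{proposition}
Let $1<p<2$ and $p\le q\le\infty$, or let $p=q=2$. For every step function $f\ne0$ there are numbers $a_l>0$ with $\sum_la_l^p\lesssim\|f\|_p^p$ such that, for every $K$-admissible family of weights,
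\[
\|\cM_Ef\|_{L^{p,q}}^p\lesssim_K\|f\|_p^p+\sum_{l\in\Z}a_l^p\,\|Z_l\|_{(q/p)} .
\tag{3.5}
\]
\end{proposition}

\begin{proof}
Let $p<2$ and $\eps=(2-p)/4$. Apply Lemma 3.1 and put
\[
a_l^p=\sum_Q2^{-\eps|l-s(Q)|}c_Q^p|Q| .
\]
By (3.1), $\sum_la_l^p\lesssim\|f\|_p^p$. Fix $\lambda>0$. For $l\in\Z$ and $Q\in\cQ$ let
\[
A_{l,Q}=2^{-|l-s(Q)|/2}\,c_Q/\lambda,\qquad B_{l,Q}=2^{\eps|l-s(Q)|}(c_Q/\lambda)^2 .
\]
For each $I\in\cI$ split $F_s=F'_{I,s}+F''_{I,s}$, where $F'_{I,s}$ collects the atoms with $A_{l(I),Q}\le B_{l(I),Q}\,z_I$. Set
\[
G_1=\sum_I\sum_{s\le k(I)}U_IF'_{I,s},\qquad
G_2=\Big(\sum_I\sum_{s\le k(I)}\theta_I^{-1}2^{\eps|l(I)-s|}(U_IF''_{I,s})^2\Big)^{1/2}.
\]
For $t\in E$ we have $\sum_{I\ni t}\sum_s\theta_I2^{-\eps|l(I)-s|}\lesssim K$. So (3.2) and the Cauchy--Schwarz inequality give
\[
\cM_Ef\lesssim_KMf+G_1+G_2 .
\]
By Lemma 2.1(ii), each atom in $F'_{I,s}$ contributes $O(A_{l(I),Q}|Q|)$ to $\lambda^{-1}\|G_1\|_1$. Dyadic cubes of equal size are disjoint, so by Lemma 2.1(i) each atom in $F''_{I,s}$ contributes $O(B_{l(I),Q}\,z_I|Q|)$ to $\lambda^{-2}\|G_2\|_2^2$. In both cases this is the smaller of the two quantities. Chebyshev's inequality yields, with $C$ depending on $K$,
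\[
\meas\{\cM_Ef>C\lambda\}\lesssim\meas\{Mf>\lambda\}+\sum_{l}\sum_Q|Q|\sum_{l(I)=l}\min(A_{l,Q},B_{l,Q}\,z_I).
\tag{3.6}
\]
Dropping the subscripts on $A$ and $B$, we can write the innermost sum as
\[
B\int_0^{A/B}\tau^{1-p}Z_l(\tau)\,d\tau=A^{2-p}B^{p-1}\int_0^1u^{1-p}Z_l(uA/B)\,du .
\]
Here $\lambda^pA^{2-p}B^{p-1}\le2^{-\eps|l-s(Q)|}c_Q^p$, because $(2-p)/2-\eps(p-1)\ge\eps$. Moreover $A/B$ is a constant multiple of $\lambda$, so $\lambda\mapsto Z_l(uA/B)$ has norm $\|Z_l\|_{(q/p)}$. Multiply (3.6) by $\lambda^p$ and take the $\|\cdot\|_{(q/p)}$ norm in $\lambda$. Since $u^{1-p}$ is integrable on $(0,1)$ and $\|Mf\|_{L^{p,q}}\lesssim\|f\|_p$, Minkowski's inequality gives (3.5).

If $p=q=2$, no atoms are needed. From $f=\phi_k*f+\sum_{l<k}\psi_l*f$ we get $|\cA_tf|\le CMf+\sum_{I\ni t}U_If$, and hence
\[
(\cM_Ef)^2\lesssim_K(Mf)^2+\sum_I\theta_I^{-1}(U_If)^2 .
\]
Since $\|Z_l\|_{(1)}=\sum_{l(I)=l}z_I$, Lemma 2.1(i) gives (3.5) with $a_l^2=\int\eta(2^l|\xi|)^2|\widehat f(\xi)|^2d\xi$.
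\end{proof}

\section{$L^p$ and weak type estimates below the limiting exponent}

The regularity of $E$ is used to construct the weights. The following lemma will also serve in \S\S5 and 6.

\begin{lemma}
Assume (a) and (b) of $(\cR_p)$, and that $2^{-\mu}\nu_{k,\mu}\to0$ as $\mu\to\infty$, for each $k$. Let $\theta^\mu_{k,j}$ $(k\in\Z;\ j,\mu\ge1)$ be positive numbers with $\sum_j\theta^\mu_{k,j}\le K$ for all $k,\mu$. Then there is a $(K+1)$-admissible family of weights for which
\[
Z_l\lesssim Z_l^0+\sum_{j,\mu\ge1}Z_l^{j,\mu}.
\]
Here $\sup_l\|Z_l^0\|_{(r)}\lesssim1$ for $1\le r\le\infty$, and
\[
Z_l^{j,\mu}(\tau)=\min(1,2^{j-\mu})\,\nu_{l+j,\mu}\,\tau^{p-1}\chi_{(0,1)}\big(2^{j(d-1)}\theta^\mu_{l+j,j}\,\tau\big).
\tag{4.1}
\]
\end{lemma}

\begin{proof}
Let $\cI^0_{k,j}$ consist of the intervals in $\cI_{k,j}$ that contain a point of $\cD^k$. For $\mu\ge1$ let $\cI^\mu_{k,j}$ consist of those remaining intervals in $\cI_{k,j}$ that meet some $J\in\cJ^k_\mu$. These classes cover $\cI_{k,j}$, and
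\[
\card\cI^0_{k,j}\lesssim N(\cD^k,2^{k-j}),\qquad\card\cI^\mu_{k,j}\lesssim\min(1,2^{j-\mu})\,\nu_{k,\mu}.
\tag{4.2}
\]
Indeed, a set $J\in\cJ^k_\mu$ meets at most $\card J$ intervals. An interval that meets $J$ and contains neither endpoint lies in $[\min J,\max J]$, whose length is at most $C2^{k-\mu}\card J$ by (a). So there are at most $C2^{j-\mu}\card J$ such intervals.

By (4.2), for given $k,j$ only finitely many classes are nonempty. Put $\theta^0_{k,j}=\omega_j^{-p'}$, and for $I\in\cI_{k,j}$ let
\[
\theta_I=\min\{\theta^\mu_{k,j}:\ \mu\ge0,\ I\in\cI^\mu_{k,j}\}.
\]
If $t\in E^k$, choose $\mu$ and $J\in\cJ^k_\mu$ with $t\in J$. For every $j$ the interval of $\cI_{k,j}$ containing $t$ belongs to $\cI^0_{k,j}$ or to $\cI^\mu_{k,j}$. Thus $\sum_{I\ni t}\theta_I\le\sum_j(\theta^0_{k,j}+\theta^\mu_{k,j})\le1+K$.

To bound $Z_l$, count each interval in a class at which the minimum is attained. By (4.2) the classes with $\mu\ge1$ give the terms (4.1). Let $Z_l^0$ be the contribution of the classes with $\mu=0$. By (3.4), (4.2) and (b),
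\[
\|Z^0_l\|_{(r)}\lesssim\sum_jN(\cD^{l+j},2^l)\big(2^{-j(d-1)}\omega_j^{p'}\big)^{p-1}=\sum_j\omega_j^p2^{-j\gamma}N(\cD^{l+j},2^l)\lesssim1.\qedhere
\]
\end{proof}

Let $H(u)=u^{p-1}\chi_{(0,1)}(u)$. Summing a geometric series shows that $\sum_\mu H(2^{\mu(d-1)}\tau)\lesssim1$. By H\"older's inequality and integration in $\tau$ it follows that
\[
\Big\|\sum_\mu x_\mu H(2^{\mu(d-1)}\,\cdot)\Big\|_{(r)}\lesssim\|\{x_\mu\}\|_{\ell^r}\qquad(1\le r\le\infty).
\tag{4.3}
\]

\begin{proof}[\bf Proof of the upper bounds in Theorems I and II]
Let $p\le q\le\infty$ and assume $(\cC_{p,q})$. We have $p<2$, $0<\gamma<1$, and by (c), $\nu_{k,\mu}\lesssim2^{\mu\gamma}e_{k,\mu}\lesssim2^{\mu\gamma}$. So Lemma 4.1 applies with
\[
\theta^\mu_{k,j}=2^{-\kappa|j-\mu|},\qquad\kappa=\min(\gamma,1-\gamma).
\]
Write $j=\mu+m$. Since $\min(1,2^m)2^{\mu\gamma}\le2^{-\kappa|m|}2^{j\gamma}$, formula (4.1) gives
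\[
Z_l^{\mu+m,\mu}(\tau)\lesssim2^{-\kappa(2-p)|m|}\,e_{l+m+\mu,\mu}\,H\big(2^{(\mu+m)(d-1)-\kappa|m|}\tau\big).
\]
Sum in $\mu$ using (4.3), and then in $m$. The result is
\[
\|Z_l\|_{(q/p)}\lesssim1+\sum_{m\in\Z}2^{-\kappa(2-p)|m|}\big\|\{e_{l+m+\mu,\mu}\}_{\mu\ge1}\big\|_{\ell^{q/p}}\lesssim1 ,
\]
uniformly in $l$. Proposition 3.2 now gives $\|\cM_Ef\|_{L^{p,q}}\lesssim\|f\|_p$.
\end{proof}

\section{$L^p$ estimates at the limiting exponent}

In this section and the next, $p=p_d$ and $E$ satisfies $(\widetilde\cR_{p_d})$. Put $w_{k,\mu}=2^{-\mu}\nu_{k,\mu}$. Then (1.2) reads
\[
\sum_{\mu\ge n}w_{k,\mu}\lesssim e_{k,n},
\tag{5.1}
\]
and in particular Lemma 4.1 is applicable. We need a form of Carleson's inequality, and include its standard proof.

\begin{lemma}
Assume $(\widetilde\cC_{p_d})$. For every nonnegative $\{x_l\}\in\ell^p(\Z)$,
\[
\sum_{k,\mu}w_{k,\mu}\Big(\sum_{j=1}^\mu x_{k-j}\Big)^p\lesssim\sum_lx_l^p .
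\]
\end{lemma}

\begin{proof}
Since $\mu^p\le p\sum_{n\le\mu}n^{p-1}$ and $p-1=1/(d-1)$, (5.1) and $(\widetilde\cC_{p_d})$ give
\[
\sum_{k=k_0+1}^{k_0+L}\sum_{\mu=1}^L\mu^pw_{k,\mu}\lesssim\sum_{k=k_0+1}^{k_0+L}\sum_{n=1}^Ln^{p-1}e_{k,n}\lesssim L .
\tag{5.2}
\]
Let $x^*$ be the uncentered maximal function of $\{x_l\}$ on $\Z$, and split the finite set $\{x^*>\tau\}$ into maximal blocks of consecutive integers. If $\mu^{-1}\sum_{j=1}^\mu x_{k-j}>\tau$, then $k-\mu,\dots,k-1$ lie in one block $\{k_0,\dots,k_0+L-1\}$, so that $k_0<k\le k_0+L$ and $\mu\le L$. By (5.2), the sum of $\mu^pw_{k,\mu}$ over all such pairs is $O(\card\{x^*>\tau\})$. Integrate against $\tau^{p-1}d\tau$ and use the maximal theorem.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem III]
Take the numbers $a_l$ from Proposition 3.2 with $q=p$. They do not depend on the weights, so we may use them to choose the weights. Put $S_{k,\mu}=\sum_{j=1}^\mu a_{k-j}$ and apply Lemma 4.1 with
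\[
\theta^\mu_{k,j}=a_{k-j}/S_{k,\mu}\quad(j\le\mu),\qquad\theta^\mu_{k,j}=2^{-(j-\mu)/2}\quad(j>\mu).
\]
Then $\sum_j\theta^\mu_{k,j}\le4$. By (4.1) and (3.4),
\[
\|Z_{k-j}^{j,\mu}\|_{(1)}\approx\min(1,2^{\mu-j})\,w_{k,\mu}\,(\theta^\mu_{k,j})^{1-p}.
\]
Since $p\le2$, (3.5) becomes
\[
\|\cM_Ef\|_p^p\lesssim\|f\|_p^p+\sum_{k,\mu}w_{k,\mu}S_{k,\mu}^p+\sum_{m\ge1}2^{-m/2}\sum_{k,\mu}w_{k,\mu}\,a_{k-\mu-m}^p .
\]
Apply Lemma 5.1 to the first sum with $x_l=a_l$, and to the inner sum of the last term with $x_l=a_{l-m}$. Each is $O(\sum_la_l^p)=O(\|f\|_p^p)$.
\end{proof}

\section{Weak type estimates at the limiting exponent}

\begin{proof}[\bf Proof of the upper bound in Theorem IV]
Now $d\ge3$, so $p<2$. By (5.1) and (1.3),
\[
\sum_{\mu\ge R}w_{k,\mu}\lesssim R^{1-p}\qquad(R\ge1).
\tag{6.1}
\]
Apply Lemma 4.1 with
\[
\theta^\mu_{k,j}=(j\mu)^{-1/2}\quad(j\le\mu),\qquad\theta^\mu_{k,j}=2^{-(j-\mu)/2}\quad(j>\mu).
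\]
Then $\sum_j\theta^\mu_{k,j}\le5$. By Proposition 3.2 with $q=\infty$, it suffices to bound $\sum_{j,\mu}Z_l^{j,\mu}(\tau)$ uniformly in $l$ and $\tau$.

If $j=\mu+m$ with $m\ge1$, then $\nu_{k,\mu}\lesssim2^\mu$ gives
\[
Z_l^{\mu+m,\mu}(\tau)\lesssim2^{-m/2}H\big(2^{(\mu+m)(d-1)-m/2}\tau\big).
\]
These terms have a bounded sum, by (4.3).

If $j\le\mu$, then $Z_l^{j,\mu}(\tau)$ equals $2^j\tau^{p-1}w_{l+j,\mu}$ when $\mu>R_j:=\tau^22^{2j(d-1)}/j$, and vanishes otherwise. So (6.1) gives
\[
\sum_{\mu\ge j}Z_l^{j,\mu}(\tau)\lesssim2^j\tau^{p-1}\min(j^{1-p},R_j^{1-p})=\min(X_j,X_j^{-1}),\qquad X_j=2^j(\tau/j)^{p-1}.
\]
Since $X_{j+1}/X_j\ge2^{2-p}>1$, the sum over $j$ is bounded as well.
\end{proof}

\section{Necessary conditions and examples}

\subsection*{7.1. Necessary conditions}
No regularity is used here. For $n\ge1$ let
\[
Y_{k,n}=\{x:\dist(|x|,E^k)<2^{k-n}\},\qquad\text{so that}\quad|Y_{k,n}|\gtrsim2^{kd-n}N(E^k,2^{k-n}).
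\]
Let $f_l=2^{-l(d-1)}\chi_{\{|y|\le2^{l+1}\}}$. If $t\in E^k$, $l<k$ and $\big||x|-t\big|<2^l$, then a cap of radius $2^l$ on the sphere with center $x$ and radius $t$ lies in the support of $f_l$. Hence
\[
\cA_tf_l(x)\ge c\,2^{-k(d-1)}.
\tag{7.1}
\]

Take $k=l+n$ and $x\in Y_{k,n}$ in (7.1). For $\frac c2\,2^{-k(d-1)}<\lambda<c\,2^{-k(d-1)}$ we obtain
\[
\lambda^p\meas\{\cM_Ef_l>\lambda\}\gtrsim2^{-k(d-1)p}|Y_{k,n}|\gtrsim e_{l+n,n}\|f_l\|_p^p .
\]
These ranges of $\lambda$ are disjoint for different $n$. Taking the $\|\cdot\|_{(q/p)}$ norm shows that $(\cC_{p,q})$ is necessary for $L^p\to L^{p,q}$ boundedness. This completes the proof of Theorems I and II.

Now let $p=p_d$ and $f=\sum_{|l-k_0|\le L}f_l$. Then $f(y)\lesssim\max(|y|,2^{k_0-L})^{1-d}$, and $f$ vanishes for $|y|>2^{k_0+L+1}$, so $\|f\|_p^p\lesssim L$. Let $k_0\le k\le k_0+L$ and $1\le n\le L$. For $x\in Y_{k,n}$, inequality (7.1) holds with one and the same $t$ for $l=k-n,\dots,k-1$. Therefore
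\[
(\cM_Ef)^p\gtrsim n^p2^{-kd}\quad\text{on }Y_{k,n}.
\tag{7.2}
\]
With $n=L$, a weak type inequality gives $L^pe_{k,L}\lesssim L$, which is (1.3). Since $Y_{k,n}$ decreases in $n$, (7.2) also gives
\[
(\cM_Ef)^p\gtrsim2^{-kd}\sum_{n=1}^Ln^{p-1}\chi_{Y_{k,n}} .
\]
Each point lies in $Y_{k,1}$ for at most three values of $k$. Summing in $k$ and integrating, we see that $L^p$ boundedness implies $(\widetilde\cC_{p_d})$. This completes the proof of Theorems III and IV.\qed

\subsection*{7.2. Convex sequences}
We verify the regularity hypotheses as in \cite[\S8]{STW}. Let $t_i\in(1,2)$ decrease to $1$ with decreasing gaps $t_i-t_{i+1}$, and let $E^k=\{2^kt_i:i\ge1\}$. Put
\[
J_\mu=\{t_i:2^{-\mu}\le t_i-t_{i+1}<2^{1-\mu}\},
\]
and let $\cJ^k_\mu=\{2^kJ_\mu\}$ when $J_\mu\ne\emptyset$. Then (a) holds. Let $T_n$ be the sum of the gaps smaller than $2^{1-n}$. The set $\bigcup_{\mu\ge n}J_\mu$ is a $2^{1-n}$-dense subset of $[1,1+T_n]$. Hence
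\[
\sum_{\mu\ge n}2^{-\mu}\card J_\mu\le T_n\lesssim2^{-n}N(E^0,2^{-n}),
\]
which gives (1.2) and (c). For the same reason,
\[
N(\cD^0,2^{-j})\le2n+1+2^jT_n\qquad\text{for all }n\ge1.
\tag{7.3}
\]

\begin{proof}[\bf Proof of Theorem 1.1]
(i) Take $t_i=1+(i+1)^{-\alpha}$, and cover the remaining points $2^k$ by adding $\{2^k\}$ to $\cJ^k_1$. The gaps are $\approx i^{-\alpha-1}$, so $T_n\approx2^{-n\alpha/(\alpha+1)}$ and $N(E^0,2^{-n})\approx2^{n/(\alpha+1)}$. Taking $n\approx j(\alpha+1)/\alpha$ in (7.3) gives $N(\cD^0,2^{-j})\lesssim1+j$. Thus (b) holds for every $p>1$, with $\omega_j=C(1+j)$. Theorem II gives the weak type bound when $\gamma=1/(\alpha+1)$. Larger $p$ follow by interpolation with $L^\infty$, and smaller $p$ are excluded by \S7.1.

(ii) Take $t_i=1+\log^{-\beta}(2+i)$. The gaps are $\approx i^{-1}\log^{-\beta-1}(2+i)$, so $T_n\approx n^{-\beta}$ and $N(E^0,2^{-n})\approx2^nn^{-\beta}$. By \S7.1 this excludes $p<p_d$. Taking $n\approx2^{j/(1+\beta)}$ in (7.3) gives $N(\cD^0,2^{-j})\lesssim2^{j/(1+\beta)}$, so (b) holds for $p=p_d$ with $\omega_j=C(1+j)$. Theorem IV therefore applies, and (1.3) holds exactly when $\beta\ge1/(d-1)$.
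\end{proof}

\end{document}
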